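# A lower bound $\varepsilon^{-5/3}$ for the time of stability of the Toda integrals in the Fermi–Pasta–Ulam system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Toda integrals along trajectories of the Fermi–Pasta–Ulam (FPU) chain with a cubic term, for Gibbs initial data of specific energy $\varepsilon$. We prove that each of them stays constant, on the scale of its thermal fluctuations, up to times $\varepsilon^{-5/3+\delta}$, for every $\delta>0$ and uniformly in the number of particles. The best published bound for a general quartic coefficient is $\varepsilon^{-1}$. The main obstacle is that long sound waves randomize the phase of every phonon in a time $1/\varepsilon$. We go beyond this time by attaching the accumulated phase to each phonon in exponentiated form.

## 1. Introduction

The experiment of Fermi, Pasta and Ulam [1] showed that a weakly nonlinear chain can behave like an integrable system for a very long time. How long this stage lasts, when the number $N$ of particles grows at fixed specific energy $\varepsilon$, is still not known rigorously. Three lines of work bear on the present study.

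i) *Toda integrals as probes.* The integrable model closest to the FPU chain is the Toda lattice [2,3,4]. Christodoulidi and Efthymiopoulos [5] used the first non-trivial Toda integral $J$ to define a *time of stability*, during which $J$ is nearly constant. For random data and large $N$ they measured $N$-independent timescales $\varepsilon^{-a}$, with $a$ between $2.5$ and $3$. Near the Gibbs measure they observed a slow diffusion of $J$. Christodoulidi and Flach [6] later found $a\approx2.33$ for the onset of diffusion. These results are numerical.

ii) *Adiabatic invariants.* Maiocchi, Bambusi and Carati [7] proved that the energies of packets of modes are conserved in Gibbs equilibrium for times of order $1/\varepsilon$. The closest earlier result is that of Grava, Maspero, Mazzuca and Ponno [8]. They obtain the time $1/\varepsilon$ for the Toda integrals, and $\varepsilon^{-3/2}$ in the special case where the quartic coefficient equals Toda's. See [9] for a recent survey.

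iii) *Kinetic theory.* Four-phonon collisions predict a relaxation time $\varepsilon^{-2}$ [10,11,12]. Vassilev and Wu [13] justify the kinetic equation up to the power $2/3$ of the kinetic time, for the chain without cubic term.

In this paper we prove the lower bound $\varepsilon^{-5/3+\delta}$ for the chain with a cubic term. Roughly, if $\dot J$ averages like a random signal over a time $T$, then invariance of the measure gives stability up to $\varepsilon^{-1}T^{1/2}$. The bound of [8] corresponds to $T\sim1$. Phonons dephase at $T\sim1/\varepsilon$, so an expansion about the harmonic chain cannot be expected to give more than $\varepsilon^{-3/2}$. We reach $T=\varepsilon^{-4/3}$.

Several ideas come from elsewhere. Bounding remainders by invariance of the measure is basic to [7,8,14]. The dyadic argument of Lemma 4 is Young's [15], and was applied to Dyson series by Black, Drogin and Hernández [16]. Exponentiating a low-frequency coupling goes back to Bloch and Nordsieck [17], and is familiar from Tao's gauge transform [18]. The resonance geometry behind the weight $k^{8/3}$ below was studied in [10,11].

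Section 2 gives the definitions and the result, Section 3 the proof, and Section 4 the conclusions. Auxiliary estimates are in the Appendix.

## 2. The Toda integrals as FPU observables

Let $H=\sum_{n\in\mathbb Z_N}[p_n^2/2+V(r_n)]$, where $r_n$ are the relative displacements. The equations of motion are
$$\dot r_n=p_{n+1}-p_n,\qquad \dot p_n=V'(r_n)-V'(r_{n-1}).\tag1$$
We assume that $V$ is smooth, that $V''$ grows at most polynomially, that $\inf V(r)/r^2>0$, and that
$$V(r)=\tfrac12r^2+\tfrac\alpha3r^3+O(r^4),\qquad\alpha\ne0 .$$
This covers the quartic potential with last term $b_4r^4/4$ for $b_4>2\alpha^2/9$. It also covers the $\alpha$-model made confining away from the origin.

Initial data are drawn from the invariant product measure proportional to $e^{-H/\varepsilon}dp\,dr$ on $\mathbb R^{2N}$. Its specific energy is $\varepsilon+O(\varepsilon^2)$.

The Toda potential is $V_T=(e^{2\alpha r}-1-2\alpha r)/4\alpha^2$. A *Toda integral* is a quantity $J=N^{-1}\sum_nj_n$ conserved by the Toda flow, where the $j_n$ are the translates of a fixed polynomial in finitely many of the variables $p_l$ and $A_l=e^{2\alpha r_l}$ [19]. Up to a constant, the one used in [5] is
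$$J=\frac1N\sum_n\Big[\frac{\alpha^2}2p_n^4+\frac{A_n}2(p_n^2+p_np_{n+1}+p_{n+1}^2)+\frac{A_n}{16\alpha^2}(A_{n-1}+A_n+A_{n+1})\Big].\tag2$$

**Theorem 1.** *For every Toda integral $J$ and every $\delta>0$ there are $C,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$, $N\ge\varepsilon^{-3/2}$ and all $t$,*
$$\|J(t)-J(0)\|_{L^2}\le C\varepsilon^{-\delta}\big(\varepsilon^{1/3}+\varepsilon^{5/3}|t|\big)\frac{\varepsilon}{\sqrt N}.\tag3$$

The factor $\varepsilon/\sqrt N$ is the size of the thermal fluctuations. To see this, write $E_l$ for the normal mode energies and put
$$\mathcal C=\frac1{2N}\sum_n(p_np_{n+1}+r_nr_{n+1})=\frac1N\sum_l\cos\frac{2\pi l}N\,E_l .$$
Then $\operatorname{Var}\mathcal C=(1+o(1))\varepsilon^2/2N$.

**Corollary 2.** *Let $\delta\le1/6$ and $|t|\le\varepsilon^{-5/3+2\delta}$. Then*
$$\mathbb P\Big(|J(t)-J(0)|>\varepsilon^{\delta/2}\frac\varepsilon{\sqrt N}\Big)\le C\varepsilon^\delta,\qquad \mathbb E\,(\mathcal C(t)-\mathcal C(0))^2\le C\varepsilon^{2\delta}\operatorname{Var}\mathcal C .$$

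*Proof.* The first bound is Chebyshev's inequality. For the second, expand (2). It equals $\mathcal C$, plus the conserved quantity $2H/N+3\sum r_n/4\alpha N$, plus an average of local terms of variance $O(\varepsilon^3)$. ∎

## 3. Estimate of the time of stability

Put $\beta=1/\varepsilon$, $g=\varepsilon^{1/2}$ and $T_*=\beta^{4/3}$, and fix $\delta<1/100$. We write

- $A\lesssim B$ if $A\le CB$;
- $A\prec B$ if $A\le C_\gamma\beta^\gamma B$ for every $\gamma>0$;
- $A\preceq B$ if $A\prec\beta^{C\delta}B$ with an absolute constant $C$.

A term is *negligible* if it is below any prescribed power of $1/\beta$ once two constants introduced below, $m$ and $1/c_0$, are large enough. Negligible terms are omitted.

By invariance of the measure and the triangle inequality, it suffices to prove (3) for $0\le t\le T_*$. By Appendix A.1 we may also assume that $N=\lceil\beta^{4/3+\delta}\rceil$, that $V''\ge1/2$, and that $V''-1$ has compact support.

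### 3.1 Gaussian variables

Put $y_{2n}=p_n/g$ and $r_n=gR(y_{2n+1})$, where $R$ is the increasing map that makes $y_{2n+1}$ standard normal. Then $y$ is white noise on a ring of $M=2N$ sites. With $V_g(r)=g^{-2}V(gr)$ and $h=1/R'$ we have $V_g'(R)=yh-h'$. The unitary group $U(t)$ of the flow therefore has generator
$$L=\sum_{n\text{ odd}}\big[h(y_n)(y_{n+1}-y_{n-1})\partial_n-(yh-h')(y_n)(\partial_{n+1}-\partial_{n-1})\big].\tag4$$

The Cornish–Fisher expansion reads $h=\sum_{j\le m}g^jh_j+O(g^{m+1}(1+|y|)^C)$, and it may be differentiated in $y$. Here $h_j$ is a polynomial of degree at most $j$ and of the parity of $j$, with $h_0=1$ and $h_1=2\alpha y/3$. The remainder bound holds because $\partial_gR=v(g,R)$, where $v'-V_g'v=\partial_gV_g-\mathbb E\,\partial_gV_g$. By uniform convexity, $v$ and its derivatives grow at most polynomially, uniformly in $g$.

Accordingly $L=\sum_{j\le m}g^jL_j+\dots$, and we put $U_0(t)=e^{tL_0}$.

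Let $\hat y(\theta)=M^{-1/2}\sum e^{-i\theta n}y_n$ and $a(\theta)=M^{-1/2}\sum e^{-i\theta n}\partial_n$. Then $\hat y(\theta)=a(\theta)+a^*(-\theta)$ and $L_0\hat y=i\omega\hat y$, with $\omega=2\sin\theta$. Integrals over momenta denote normalized lattice sums. For a list of momenta, called *legs*, we write $K=\sum\theta_j$ and $\Omega=\sum\omega_j$. The symbols $\omega_{\max}$ and $\omega_{\min}$ denote the extreme values of $|\omega_j|$.

A *field with $d$ legs* is a vector field
$$X=M^{1-d/2}\sum_{K\in\pi\mathbb Z}X_1(\theta)\,{:}\hat y(\theta_2)\cdots\hat y(\theta_d){:}\;a(\theta_1).\tag5$$
Its *component* $X_j$ is the same kernel with leg $j$ in the first place. All our fields are antisymmetric operators, which means $\sum_jX_j=0$. Wick's rule gives three facts.

- In normal order, $X$ is a sum of monomials $q\to p$, with $q$ annihilators and $p$ creators. The kernel of each is a multiple of the sum of $X_j$ over the annihilated legs. Hence $p,q\ge1$, and if one leg stands alone on its side, the kernel is a multiple of its component.
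- $[L_0,X]$ has components $i\Omega X_j$, and $X(t)=U_0(t)XU_0(-t)$ has components $e^{i\Omega t}X_j$.
- A commutator of fields is a sum of fields. Their kernels are products of the two kernels, averaged over loop momenta. The component on a leg contains the component of one factor on that leg. In the two-leg part of a commutator of three-leg fields, both factors are components on outer legs.

Each $L_j$ is a sum of fields with $j+2,j,\dots$ legs and components $O(\omega_{\max})$. With $\varsigma=e^{iK}=\pm1$, formula (4) gives
$$(L_1)_j=-i\varsigma\tfrac\alpha2\,(\omega_j-\Omega/3).\tag6$$

Our observables will contain many quanta of very long wavelength, so we count these with a small weight. For a scale $k\in[\beta^{-1/8},1]$ define
$$\tau=\beta^{1-\delta}k^2,\quad\eta=\frac1\tau,\quad W=1+\frac\eta{|\omega|+1/M},\quad\bar W=\eta M\preceq\frac{\beta^{1/3}}{k^2}.\tag7$$
Then $W\lesssim\bar W$, $W|\omega|\lesssim1$, $\int(W-1)\prec\eta$ and $\int W^2\lesssim1$.

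Put $\mathcal N=\sum W^{-1}a^*a$ and $\|\psi\|_n=M^{-1/2}\|(1+\mathcal N)^n\psi\|_{L^2}$. The group $U_0$ preserves these norms. We write $\|\psi\|\prec A$ if the bound holds for every $n$. The vectors whose $\|\cdot\|$ we estimate all satisfy $\|\cdot\|_n\prec\beta^C$ with $C$ independent of $n$. By interpolation it is then enough to prove a bound for one $n$.

For an operator, $\|B\|_*\prec A$ means that for each $n$ there is $n'$ with $\|B\psi\|_n\prec A\|\psi\|_{n'}$. We write $[B]\prec A$ if $\|\int_IB(t)dt\|_*\prec A|I|^{1/2}$ for all intervals with $|I|\le\tau$.

A monomial $q\to p$ with kernel $X$ satisfies
$$\|X\|_*^2\lesssim\sup\int|X|^2\prod_jW_j ,\tag8$$
where the total incoming momentum is fixed in the integral and the supremum is over its value. Indeed, $\langle\phi,X\psi\rangle$ pairs $(W^{-1/2}a)^{\otimes p}\phi$ with $(W^{-1/2}a)^{\otimes q}\psi$ through the matrix $X\prod W_j^{1/2}$. These two vectors are bounded by $\mathcal N^{p/2}\phi$ and $\mathcal N^{q/2}\psi$ in norm, and $X$ changes $\mathcal N$ by at most $p+q$. So $\|X\|_*$ is bounded by the norm of that matrix. The matrix is block diagonal in the incoming momentum modulo $\pi$, and (8) is the Hilbert–Schmidt bound for the blocks.

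**Lemma 3.**

*(a) A monomial with bounded kernel has $\|X\|_*\prec\bar W$ if $p=q=1$. It has $\|X\|_*\prec\bar W^{1/2}$ if exactly one of $p,q$ is $1$, and $\|X\|_*\prec1$ otherwise.*

*(b) A three-leg field with $|X_j|\lesssim|\omega_j|$ has $\|X\|_*\prec1$ and $[X]\prec1$.*

*(c) Let $X$ be $1\to3$ or $3\to1$, with leg $1$ alone. If $|X|\lesssim W_1^{-1/2}$, then $\|X\|_*\prec1$ and $[X]\prec\tau^{1/6}$. If $|X|\lesssim\omega_{\max}$, then $[X]\prec\tau^{1/6}+\bar W^{1/2}$.*

*(d) A bounded $2\to2$ kernel supported on $|\sin(\theta_1+\theta_2)|\gtrsim k$, where $\theta_1,\theta_2$ are the incoming legs, has $[X]\prec k^{-1/2}$.*

*Proof.* The bounds on $\|X\|_*$ follow from (8) and the properties of $W$. Integration over $I$ multiplies a kernel by at most $D_I=\min(|I|,2/|\Omega|)$. We may assume $|I|\ge1$, and we use (R1)–(R5) of Appendix A.2.

(b) By (R2), $\omega_1^2\int D_I^2\lesssim|I|$. This suffices for $|\omega_1|>\eta$, where $W_1\le2$. For $|\omega_1|\le\eta$ use $W_1\omega_1^2|I|^2\lesssim1$. The other weights satisfy $\int(W_2W_3-1)\prec\eta W_1$, so they add $\eta W_1^2\omega_1^2|I|^2\lesssim|I|$.

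(c) By (R3), $\int D_I^2\prec|I|^{4/3}$. Since $\int(W_2W_3W_4-1)\prec\eta$, the weights add $\eta|I|^2\le|I|$. It remains to treat $|X|\lesssim\omega_{\max}$ with $|\omega_1|\le\eta$. Moving $\theta_1$ to $\pi\mathbb Z$ changes $\Omega$ by $O(1/|I|)$, so (R5) gives $\int\omega_{\max}^2D_I^2\lesssim|I|$. Multiply by $W_1\lesssim\bar W$.

(d) Apply Schur's test to each block, with the measure $W_1W_2\,d\theta_1$. By (R4) the result is $\prec(|I|/k)^{1/2}+\eta|I|$. ∎

### 3.2 Averaging up to the dephasing time

We first bring the cubic term to the form required in Lemma 3(b). For a triple let $\rho_j=\omega_j^2/\sum_l\omega_l^2$, with $\rho_j=1/3$ if all $\omega_l$ vanish. Let $S_0$ be the field with components $\varsigma\frac\alpha2(\rho_j-\frac13)$. Let $\mathcal T$ and $L'=\sum_{j\le m}g^jL_j'$ be the Taylor polynomials of order $m$ in $g$ of $e^{gS_0}$ and $e^{-gS_0}Le^{gS_0}$. Then
$$(L_1')_j=-i\varsigma\tfrac\alpha2(\omega_j-\rho_j\Omega)=O(|\omega_j|),\qquad L_2'=L_2+\tfrac12[L_1+L_1',S_0].\tag9$$
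Each $L_j'$ is a sum of fields with bounded components, and the number of legs has the parity of $j$. Since $g\bar W^{1/2}\preceq\beta^{-5/24}$, Lemma 3(a) gives $\|\mathcal T\|_*\prec1$ and, up to a negligible error in $L^2$,
$$L\mathcal T=\mathcal TL'.\tag{10}$$

The four-leg part of $L_2'$ has components $O(\omega_{\max})$. Its two-leg part has kernel $O(|\omega|)$. To see this, note that $L_2$ contributes a multiple of $L_0$. In the commutator, each factor is a component on an outer leg, and $\rho\,\Omega=O(|\omega|)$ on that leg. The loop integrand is therefore a constant times $\Omega$, plus $O(|\omega|)$. The loop average of $\Omega$ is $\pm\omega$.

Lemma 3 now gives, for $P=L'-L_0$,
$$[P]\prec g+g^2(\bar W^{1/2}+\tau^{1/2})+\tau^{1/2}(g^3\bar W^{1/2}+g^4\bar W)\prec g .$$

Let $\Pi$ be the projection orthogonal to the conserved quantities $1$, $\sum p_n$ and $\sum r_n$. Define the seminorm
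$$\langle\!\langle G\rangle\!\rangle=\sup_{0\le t\le T_*}\Big\|\Pi\int_0^tU(t')\mathcal TG\,dt'\Big\|_0 ,$$
which does not depend on $k$.

**Lemma 4.**

*(a) If $\|G\|\prec A$, then $\langle\!\langle G\rangle\!\rangle\prec AT_*$ and $\langle\!\langle L'G\rangle\!\rangle\prec A$.*

*(b) If $\|\int_IU_0G\,dt\|\prec A|I|^{1/2}$ for $|I|\le\tau$, then $\langle\!\langle G\rangle\!\rangle\prec AT_*\tau^{-1/2}$.*

*(c) Let $\|\psi\|\prec\Gamma$ and $L_0\psi=P_0\psi+G$. Suppose $[P_0]\prec g$, and that $G$ is as in (b) with $A=g\Gamma/k$. Then $\langle\!\langle B\psi\rangle\!\rangle\prec[B]\,\Gamma T_*\tau^{-1/2}$.*

Here $P_0$ and $B$ have polynomially bounded $\|\cdot\|_*$.

*Proof.* Part (a) follows from (10) and unitarity.

Let $\mathcal V(t)=U(t)\mathcal TU_0(-t)$, so that $\dot{\mathcal V}=\mathcal VP(t)$. Suppose that $\mathcal V$ and a vector $\phi(t)$ have increments at most $u|t-t'|^{1/2}$ and $u'|t-t'|^{1/2}$ for $|t-t'|\le\tau$. On an interval $I'$, approximate $\int_{I'}\mathcal VB(t)\phi\,dt$ by freezing $\mathcal V$ and $\phi$ at the left endpoint.

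Halving $I'$ changes this approximation by $\prec[B]|I'|(u\|\phi\|+u')$. Each dyadic generation of $I$ thus contributes $[B]|I|(u\|\phi\|+u')$. After $O(\log\beta)$ generations the error is negligible, by the Lipschitz bounds on $\mathcal V$ and $\phi$. Hence, for $|I|\le\tau$,
$$\Big\|\int_I\mathcal VB(t)\phi\,dt\Big\|_0\prec[B]|I|^{1/2}\big(\|\phi\|+\tau^{1/2}(u\|\phi\|+u')\big).\tag{11}$$

Take $B=P$ and $\phi$ constant. Then (11) replaces a bound $u$ by $g+\beta^{-\delta/2}u$, at the cost of a larger norm index. Starting from $u\prec\tau^{1/2}$, we reach $u\prec g$ in $O(1/\delta)$ steps.

The same dyadic argument now bounds $\int_I\mathcal VU_0G\,dt=\int_IU\mathcal TG\,dt$ by $A|I|^{1/2}$. Dividing $[0,t]$ into intervals of length at most $\tau$ gives (b).

For (c), let $\phi=U_0(t)\psi$, so that $\dot\phi=P_0(t)\phi+U_0G$. The same iteration, with $\mathcal V$ replaced by the identity, gives $u'\prec g\Gamma/k$. Since $\mathcal VB(t)\phi=U\mathcal TB\psi$, (11) proves (c). ∎

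### 3.3 The collision term

Let $\mathcal J=NJ/\varepsilon$. We may discard its linear part, which is conserved. Its quadratic part has finite range and is conserved by $L_0$. It therefore equals $\frac12\sum\nu(\theta)|\hat y|^2$ with an even trigonometric polynomial $\nu$.

The FPU and Toda forces differ by $O(g^2)$, so
$$L\mathcal J=g^2(F_0+gF_1+g^2F_2).$$
Here $F_1$ is a sum of translates of an odd local polynomial of degree at most $5$, and $F_2$ has variance $O(M)$. The term $F_0$ is a multiple of the derivative of $\sum_{n\text{ odd}}y_n^4$ along the linear flow $\dot{\hat y}=if\hat y$, where $f=\nu\omega$.

Call $M^{1-d/2}\sum_{K\in\pi\mathbb Z}\varphi\,{:}\hat y(\theta_1)\cdots\hat y(\theta_d){:}$ a polynomial of degree $d$ with kernel $\varphi$. The above flow preserves Wick ordering. So $F_0$ has parts of degree $2$ and $4$, with kernels proportional to $\varsigma\sum_jf(\theta_j)$.

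Since $\Pi L\mathcal J=L\mathcal J$ and $g^2\beta^{2/3}=\varepsilon^{1/3}$, Theorem 1 follows from
$$\langle\!\langle F_0+g(F_1-S_0F_0)\rangle\!\rangle\preceq\beta^{2/3}.\tag{12}$$
The omitted terms of relative order $g^2$ cost only $g^2T_*=\beta^{1/3}$.

First, if $G$ has degree $1$, $3$ or $5$ and kernel $O(\beta^{1/6})$, then
$$\langle\!\langle gG\rangle\!\rangle\preceq\beta^{2/3}.\tag{13}$$
For degrees $3$ and $5$, (R3) gives $\|\int_IU_0G\|\prec\beta^{1/6}|I|^{2/3}$, and we apply Lemma 4(b) with $k=1$. For degree $1$, $\mathcal TG$ is within $O(g\beta^{1/6})$ of a quantity annihilated by $\Pi$. This disposes of $F_1-S_0F_0$.

By (R6), the kernel of $F_0$ is $O(|\Omega|)$ except on *umklapp* quartets, those with $K=\pi$ modulo $2\pi$. On these it is $O(|\Omega|+\omega_{\min})$.

Let $\mu=(\sum\omega_j^{-2})^{-1/2}$, a smooth substitute for $\omega_{\min}$. Fix a small constant $c$ and a dyadic $k_*\in[\beta^{-1/8},2\beta^{-1/8}]$. Smooth cutoffs give
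$$F_0=F_{\rm nr}+F_{\rm low}+\sum_{k_*\le k\le1}F_k,\qquad k\text{ dyadic},$$
with the following properties.

- $F_{\rm nr}$ has kernel $O(|\Omega|)$.
- $F_{\rm low}$ is supported on umklapp quartets with $|\Omega|,\omega_{\min}\lesssim k_*$.
- $F_k$ is supported on umklapp quartets with $k/2\le\mu\le2k$ and $|\Omega|\le ck$.

We have $F_{\rm nr}=L_0Z=L'Z-gL_1'Z+O(g^2)$, where $Z$ has a bounded kernel. Lemma 4(a) and (13) bound this term as in (12).

By (R9), $F_{\rm low}$ satisfies Lemma 4(b), at scale $1$, with $A=k_*^{4/3}\lesssim\beta^{-1/6}$. So it also obeys (12).

It remains to prove, for each $k$,
$$\langle\!\langle F_k\rangle\!\rangle\preceq\beta^{2/3}.\tag{14}$$
From now on $k$ is fixed, and
$$T=T_*k^{8/3}\ge\beta,\qquad\Gamma=k^{4/3}T^{1/2}=\beta^{2/3}k^{8/3}.$$
By Lemma 4(a), any error of norm $\preceq\Gamma/T=\beta^{-2/3}$ is admissible.

Extend the kernel of $F_k$ to a function $\varphi$ of four free momenta, cut off to $|K-\pi|\le ck$. Then $|\partial^j\varphi|\lesssim k^{1-j}$. Its support lies well inside
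$$\mathcal O=\{k/4\le\mu\le4k,\ |\Omega|\le2ck,\ |K-\pi|\le2ck\}.$$

### 3.4 Removal of the non-resonant cubic terms

Call a mode *hard* if $|\omega|\ge k/4$, *low* if $|\omega|\le c^2k$, and *soft* if $|\omega|\le\kappa=c_0k$, where $c_0\ll c^2$. Let $\chi$ be a smooth even function of $\omega/\kappa$, equal to $1$ for $|\omega|\le\kappa/2$ and to $0$ for $|\omega|\ge\kappa$. For a low momentum $\xi$, let $\bar\xi$ be its small representative modulo $\pi$.

A triple that is not entirely low has at most one soft leg, say leg $3$. Call it *forward* if it has one and $\theta_1+\theta_2+\bar\theta_3\in2\pi\mathbb Z$. If it has a soft leg but is not forward, then $|\Omega|\gtrsim\omega_{\max}$.

We keep the part $\tilde L_1=\mathcal E+\mathcal A+\mathcal E'$ of the cubic term. Here $\mathcal E$ is $L_1'$ restricted to entirely low triples. The other two fields live on forward triples, with components, in units of $-i\varsigma\alpha/2$,
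$$\mathcal A=\tfrac12\chi(\theta_3)(\omega_1-\omega_2,\ \omega_2-\omega_1,\ 0),\qquad\mathcal E'=\mathbf 1_{|\omega_3|\le\eta}\,\omega_3\,(-\tfrac12,-\tfrac12,1).$$
Lemma 3(b) applies to all three, and (8) gives $\|g\mathcal E'\|_*\prec g\eta\le1/T$.

Define $S_1$ by $[L_0,S_1]=\tilde L_1-L_1'$. On forward triples, in the same units,
$$L_1'-\tilde L_1=\tfrac{1-\chi}2(\omega_1-\omega_2,\omega_2-\omega_1,0)+\mathbf 1_{|\omega_3|>\eta}\,\omega_3(-\tfrac12,-\tfrac12,1)+\Omega\big((\tfrac12,\tfrac12,0)-\rho\big).$$
Using (R1) here and on the remaining triples, we find that $S_1$ is real, is supported on $\omega_{\max}\gtrsim k$, and satisfies
$$|(S_1)_j|\lesssim\frac{W_j^{-1/2}}{\omega_{\max}(\omega_{\min}+k)},\qquad\|S_1\|_*\prec k^{-3/2}.\tag{15}$$

Put $\Xi=1+gS_1+g^2S_1^2/2$ and $Q=L_2'+Q_1$, where $Q_1=\frac12[L_1'+\tilde L_1,S_1]$. Direct multiplication gives
$$L'\Xi=\Xi\,(L_0+g\tilde L_1+g^2Q)+\mathcal R,\tag{16}$$
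where the terms up to order $g^2$ cancel exactly and
$$\|\mathcal R\|_*\prec g^3(\bar W^{1/2}k^{-3/2}+k^{-3})+g^4\bar W\preceq1/T.$$

The four-leg components of $Q_1$ are $O(k^{-2}W_j^{-1/2})$. The two-leg kernel of $Q$ is imaginary and $O(k^{-2}|\omega|)$.

For $|\omega|\ge k/8$, write the diagonal part of the latter as $\hat y(\theta)\mapsto i\lambda_Q(\theta)\hat y(\theta)$. Then $|\partial^j\lambda_Q|\lesssim k^{-2-j}$. Indeed, when a leg of the loop is soft we use it as the summation variable, and the summand is then smooth in $\theta$ on the scale $k$.

### 3.5 Dressed phonons

Write $Y(\phi)=\sum\phi_ny_n$ and $(D\phi)_n=\phi_{n+1}-\phi_{n-1}$. On hard modes,
$$(L_0+g\mathcal A)Y(\phi)=Y(\mathcal H\phi),\qquad\mathcal H=-D-\tfrac{g\alpha}2(sD+Ds),$$
where
$$s(n)=M^{-1/2}\sum_\xi\varsigma\chi\,\hat y(\xi)e^{i\bar\xi n},\qquad\varsigma=e^{i(\xi-\bar\xi)}.$$
Thus hard phonons move in a medium made of soft waves. Let $s_0$ be the spatial mean of $s$. It is conserved by $L_0$ and by $\mathcal E$.

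For $|\omega(\theta)|\ge k/8$ define
$$e_\theta(n)=e^{-i\theta n+\Theta(\theta,n)},\qquad\Theta=gM^{-1/2}\sum_{\bar\xi\ne0}\vartheta(\theta,\xi)\hat y(\xi)e^{i\bar\xi n},$$
$$\vartheta=-\frac\alpha2\varsigma\chi\,\frac{\omega(\theta)+\omega(\theta-\bar\xi)}{\omega(\theta-\bar\xi)+\omega(\xi)-\omega(\theta)} .$$
The phase $\Theta$ is not small, and we never expand $e^\Theta$.

Let $\Theta^\flat(\theta,z)$, with $z=(x,t)$, be the result of keeping only the modes with $|\omega(\xi)|\le\kappa'=\beta^{-2/3}k^{-2}$ in $\Theta(\theta,x)$ and applying $U_0(t)$.

The factorization in the proof of (R1) shows that $\vartheta$ is real and that
$$|\partial_\theta^j\partial_{\bar\xi}^l(\bar\xi\vartheta)|\lesssim|\omega(\theta)|^{-1-j}k^{-l}.$$
In particular, the part of $\vartheta$ even in $\bar\xi$ is $O(k^{-2})$. Computing variances gives
$$|\operatorname{Re}\Theta|\prec gk^{-3/2},\qquad|\Theta(n)-\Theta(n')|\prec g|\omega(\theta)|^{-1}|n-n'|^{1/2},\qquad|\partial_n^l\Theta|\prec gk^{l-3/2}\quad(l\ge1).\tag{17}$$
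The first two bounds also hold for $\Theta^\flat$, with $|z-z'|$ in place of $|n-n'|$. Each $\theta$-derivative costs a factor $1/|\omega(\theta)|$.

These bounds hold simultaneously for all arguments with $|t|\le T_*$, outside an event of super-polynomially small probability. The same is true of the bounds on Gaussian polynomials used below. All integrands have polynomially bounded moments, so this event contributes negligibly.

**Lemma 5.** *Outside the exceptional event the following hold.*

*(a) The map $v\mapsto\int e_\theta(n)A(\theta,n)v(\theta)d\theta$ from $L^2$ to $\ell^2$, with $A$ supported in $|\omega|\ge k/8$, has norm $\prec1$ if $|\partial_\theta^jA|\prec|\omega|^{-j}$. It has norm $\prec k^{-1/2}$ if $|\partial_\theta^jA|\prec k^{-j}$.*

*(b) Let $A_z$ be supported in $\mathcal O$ with $|\partial^jA_z|\prec k^{1-j}$. Let $\lambda$ be real with $|\partial^j\lambda|\lesssim k^{-2-j}$, and put $\tilde\Omega=(1+g\alpha s_0)\Omega+g^2\sum\lambda(\theta_j)$. Then*
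$$v_t=\sum_x(-1)^xA_z\exp\Big(iKx+i\tilde\Omega t-\sum_j\Theta^\flat(\theta_j,z)\Big)$$
*satisfies $\|v_t\|_{L^2}^2\prec Mk^{11/3}$ and $\|\int_Iv_t\,dt\|_{L^2}^2\prec Mk^{8/3}|I|$ for $I\subset[0,T_*]$. The same holds with $\Omega$ and $0$ in place of $\tilde\Omega$ and $\Theta^\flat$.*

*(c) If $|\partial_\zeta^j\nabla_d^lA(\zeta,d)|\prec k^{l-j}(1+k|d|)^{C+j/2}$ for all $j,l$, then $|\sum_d\int e^{i\zeta\cdot d}A\,d\zeta|\prec1$. Here $\nabla_d$ is a finite difference, and the dimension is arbitrary but fixed.*

*(d) The Fourier components of $e_\theta$ at distance more than $c^2k$ from that of $e^{-i\theta n}$ are negligible.*

The proof is in Appendix A.3.

The coefficient $\vartheta$ is chosen to cancel the first order in $g$. Expanding only the increments $\Theta(n\pm1)-\Theta(n)\prec gk^{-1/2}$, we obtain
$$(\mathcal H+L_0+g\mathcal E)e_\theta=\big[i\omega(1+g\alpha s_0)+g^2b(\theta,n)+O_\prec(g^3k^{-3/2})\big]e_\theta .\tag{18}$$
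Here $L_0$ and $\mathcal E$ act on the low modes in $\Theta$, and
$$b=M^{-1}\sum_{\xi,\xi'\text{ low}}\hat b(\theta,\xi,\xi')\,\hat y(\xi)\hat y(\xi')e^{i(\bar\xi+\bar\xi')n},\qquad|\partial_\theta^j\hat b|\lesssim k^{-2-j}.$$
The form $b$ collects $g^{-1}\mathcal E\Theta$ and the products of two factors taken from $s$ and the increments of $\Theta/g$. It is regular because the factor $O(|\omega(\xi)|)$ in $\mathcal E$ or in the increment cancels the pole of $\vartheta$.

The kernel $\hat b$ is imaginary, since $\vartheta$ is real and $\mathcal H$ and $\mathcal E$ have imaginary Fourier kernels. Hence
$$\lambda=\lambda_Q-i\,\mathbb Eb$$
is real and independent of $n$. We use this $\lambda$ in $\tilde\Omega$.

Let ${\rm Op}(b)$ send $e^{-i\theta n}$ to $b(\theta,n)e^{-i\theta n}$, with a smooth cutoff to $|\omega|\ge k/8$. On a Wick product of hard modes it acts on each factor in turn. Apply Lemma 5(c) to
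$$(b-i\lambda)(\theta+\zeta,n)\big(e^{\Theta(\theta,n+d)-\Theta(\theta,n)}-1\big).$$
This gives
$${\rm Op}(b-i\lambda)e_\theta=\big(b-i\lambda+O_\prec(gk^{-7/2})\big)e_\theta .\tag{19}$$
In (18) and (19), each $\theta$-derivative of the error costs at most $1/k$.

Now define
$$\Psi_t=\sum_x(-1)^x\int\varphi(\theta)\,e^{iKx+i\tilde\Omega t-\sum_j\Theta^\flat(\theta_j,z)}\;{:}\prod_{j=1}^4Y(e_{\theta_j}){:}\;d^4\theta,$$
$$\psi=\int_0^T\Big(1-\frac tT\Big)\Psi_t\,dt,\qquad\bar\Psi=\frac1T\int_0^T\Psi_t\,dt .$$
We project the four hard momenta onto $\mathcal O$, which is a negligible change by Lemma 5(d). These observables are then Wick polynomials of degree $4$ in the hard modes, with coefficients depending only on the soft modes. If $\Theta$ and $\Theta^\flat$ were zero, $\Psi_0$ would be $F_k$.

**Lemma 6.** *We have $\|\psi\|\prec\Gamma$ and $\|\bar\Psi\|\prec\Gamma/T$. For soft $\xi_i$, with $d(\xi)=g/[k(|\omega(\xi)|+1/M)]$,*
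$$\|a(\xi_1)\cdots a(\xi_j)\psi\|\prec\Gamma\prod_iM^{-1/2}d(\xi_i).\tag{20}$$
*Moreover*
$$(L_0+g\mathcal A+g\mathcal E)\psi=-\Psi_0+\bar\Psi+g^2{\rm Op}(b-i\lambda)\psi+O_\prec(\Gamma/T),\tag{21}$$
$$\|\Psi_0-F_k\|\prec\beta^{-1/6}k^{11/6},\qquad\Big\|\int_IU_0(\Psi_0-F_k)dt\Big\|\prec\beta^{-1/6}k^{4/3}|I|^{1/2}\quad(|I|\le\tau).\tag{22}$$
*The bounds (22) hold for $F_k$ itself without the factor $\beta^{-1/6}$.*

*Proof.* Condition on the low modes. The norm of a Wick polynomial in the hard modes is then bounded by a constant times the $\ell^2$ norm of its kernel. The kernel of $\psi$ is obtained by applying the map of Lemma 5(a) in each of four variables to a vector as in Lemma 5(b). This gives the bounds on $\psi$ and $\bar\Psi$ in $\|\cdot\|_0$.

A derivative $a(\xi)$ falls on $\Theta$, on $\Theta^\flat$ or on $s_0$. In each case it inserts an admissible amplitude of size $M^{-1/2}d(\xi)$. For $s_0$ we use $t\le M$. This proves (20) in $\|\cdot\|_0$. Since
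$$\int W^{-1}d^2\prec g^2\tau/k^2\le1,$$
all factorial moments of $\mathcal N$ are controlled, and the bounds hold in every norm. The same argument gives $\|\Psi_t\|\prec1$.

For (21), apply (18) and (19) to each factor of $\Psi_t$, use $L_0\Theta^\flat=\partial_t\Theta^\flat$, and integrate by parts in $t$. There are two kinds of error.

- The errors in (18) and (19) enter one factor. By Lemma 5(a) they have relative size $g^3k^{-4}\le1/T$.
- The term $g\mathcal E\Theta^\flat$ is a quadratic Gaussian polynomial of size $g^2k^{-1}(\kappa'k)^{1/2}=\beta^{-4/3}k^{-3/2}\le1/T$. It enters the amplitude in Lemma 5(b).

For (22), put $n_j=x+d_j$. The term $x$ of $\Psi_0-F_k$ has kernel $(-1)^x\int\varphi\,e^{-i\theta\cdot d}(e^Z-1)\,d^4\theta$, where
$$Z=\sum_j\big[\Theta(\theta_j,x+d_j)-\Theta^\flat(\theta_j,x,0)\big].$$
We have $|\Theta-\Theta^\flat|\prec g/(k\sqrt{\kappa'})=\beta^{-1/6}$ at $(x,0)$. With (17) this gives $|Z|\prec\beta^{-1/6}(1+k|d|)^{1/2}$, together with the corresponding derivative bounds.

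By Lemma 5(c,d), the Fourier transform in $d$ of this kernel is $(-1)^x\beta^{-1/6}$ times an amplitude admissible in Lemma 5(b). The free flow multiplies it by $e^{i\Omega t}$ and replaces the soft modes by their free evolution, which has the same law. The free version of Lemma 5(b) gives (22). Applied to $\varphi$, it gives the bounds for $F_k$. ∎

### 3.6 End of the proof

We insert $\psi$ in (16). By the choice of $\lambda$, the diagonal terms on hard modes cancel in $Q+{\rm Op}(b-i\lambda)$. Let $B$ be the sum of

- the $1\to3$ and $3\to1$ parts of $Q$;
- its $2\to2$ part restricted to $|\sin(\theta_1+\theta_2)|\ge c'k$, with $c'$ small;
- its two-leg part $\theta\to\theta+\pi$ on hard modes, for which $|\Omega|\gtrsim k$;
- ${\rm Op}(b-\mathbb Eb)$, which consists of $1\leftrightarrow3$ terms whose single leg is not low, and of $2\to2$ terms as in Lemma 3(d).

Lemma 3 gives
$$[B]\prec k^{-2}\tau^{1/6}+\bar W^{1/2}+k^{-5/2}\preceq\beta^{1/6}k^{-5/3},\qquad\|B\|_*\prec\bar W^{1/2}+k^{-2}.\tag{23}$$

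Two parts of $Q$ remain, and we estimate them by (20). Note that
$$\|d\|_{L^1}\prec g/k,\qquad\|d\|_{L^2}\lesssim gM^{1/2}/k,\qquad\|W^{-1/2}d\|_{L^2}\prec1 .$$

The first is the $2\to2$ part with $|\sin(\theta_1+\theta_2)|<c'k$. By (R8), it can only annihilate two soft quanta of $\psi$. The duality used for (8) bounds its action by $\Gamma$ times the $L^2(dK)$ norm of $\int|X|\,d(\xi)d(K-\xi)\,d\xi$, where $X$ is its kernel. Including the prefactor $g^2$, Young's convolution inequality gives $g^4k^{-2}M^{1/2}\Gamma$ for $L_2'$. For $Q_1$, whose components carry $W^{-1/2}$, it gives $g^3k^{-3}\Gamma$.

The second is the two-leg part acting on soft modes. It contributes $g^2k^{-2}\|W^{1/2}\omega d\|_{L^2}\Gamma\prec g^3k^{-3}\Gamma$.

All three contributions are $\preceq\Gamma/T$. By (15) and (23), so is $(\Xi-1)g^2B\psi$. Thus (16) and (21) give
$$\Xi\Psi_0=-L'\Xi\psi+g^2B\psi+O_\preceq(\Gamma/T).\tag{24}$$

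Lemma 4(a) gives $\langle\!\langle L'\Xi\psi\rangle\!\rangle\prec\Gamma\le\beta^{2/3}$.

For $B\psi$ we use Lemma 4(c), with $P_0=-g(\mathcal A+\mathcal E)$ and with $G$ read from (21). The hypothesis on $G$ holds for each of its terms. For $\Psi_0$ it follows from (22), because $k^{4/3}\le g\Gamma/k$. The other terms have norm $\prec(g^2k^{-2}+1/T)\Gamma$, and $(g^2k^{-2}+1/T)\tau^{1/2}\lesssim g/k$. Therefore
$$\langle\!\langle g^2B\psi\rangle\!\rangle\preceq g^2\,\beta^{1/6}k^{-5/3}\,\Gamma\,T_*\,\beta^{-1/2}k^{-1}=\beta^{2/3}.$$
Hence $\langle\!\langle\Xi\Psi_0\rangle\!\rangle\preceq\beta^{2/3}$.

Finally,
$$\Xi\Psi_0-F_k=(\Psi_0-F_k)+gS_1F_k+\big[gS_1(\Psi_0-F_k)+\tfrac12g^2S_1^2\Psi_0\big].$$
By (22) and Lemma 4(b), the first term contributes $\preceq\beta^{2/3}k^{1/3}$. The polynomial $S_1F_k$ has degrees $3$ and $5$ and kernel $O(1/k)$, so (13) applies to the second. The bracket has norm $\prec\beta^{-2/3}$ by (15) and (22).

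This proves (14). There are $O(\log\beta)$ values of $k$, so (12) follows. Since $\delta$ is arbitrarily small, Theorem 1 is proved. ∎

## 4. Conclusion

In Gibbs equilibrium, the time of stability of every Toda integral is at least $\varepsilon^{-5/3+\delta}$, uniformly in $N$ and whatever the quartic coefficient. The correlation of the spectral quantity $\mathcal C$ persists for equally long. At $t=\varepsilon^{-4/3}$, well past the dephasing time, the relative variation allowed by (3) is $\varepsilon^{1-\delta}\sqrt t$. This is the size expected from the diffusion observed in [5] with a kinetic rate $\varepsilon^2$.

The result has three limitations. It does not reach the kinetic exponent $2$ or the larger exponents measured in [5,6]. It concerns equilibrium data, and not the sigmoid evolution from data far from equilibrium. It uses the product Gibbs measure, whereas [8] also fixes the total length and momentum.

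## Appendix A. Analytic estimates

### A.1 Reduction to a short ring

Let $N'=\lceil\beta^{4/3+\delta}\rceil$. Consider two Gibbs-distributed solutions, possibly on different rings, whose initial data agree within distance $\ell\ge N'/8$ of the site $n$. We claim that for $t\le T_*$ the two values of $j_n(t)$ differ in $L^2$ by less than any power of $1/\ell$.

For a coordinate $u$ we have $\sup_t|u|^q\le|u(0)|^q+q\int|u|^{q-1}|\dot u|\,dt$. Take $q$ large and use invariance. Outside an event of probability below any power of $1/\ell$, all coordinates in this region stay below $\ell^\gamma$. Then $|V''|\le\ell^{C\gamma}$ there.

Iterating the integral form of (1) for the difference of the solutions gives the bound $\ell^\gamma(C\ell^{C\gamma}T_*/\ell)^{\ell/2}$ near $n$. Since $T_*/\ell\lesssim\ell^{-\delta/2}$, the claim follows for small $\gamma$. Hölder's inequality handles the exceptional event.

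Now
$$N\,\mathbb E(J(t)-J(0))^2=2\sum_n\big[{\rm Cov}(j_n(0),j_0)-{\rm Cov}(j_n(t),j_0)\big].$$
For $|n|\ge N'/4$, resample the variables on which $j_0$ depends. The claim shows that these terms have a negligible sum. For $|n|<N'/4$, couple the rings of lengths $N$ and $N'$. So the left side differs negligibly from its value for $N'$.

On the short ring, the same moment bound keeps every $r_n$ in any fixed neighbourhood of $0$ up to time $T_*$, except with negligible probability. Changing $V$ outside this neighbourhood changes the Gibbs measure by an exponentially small amount. We may therefore modify $V$ as stated in Section 3.

### A.2 Resonances

Triples have $K\in\pi\mathbb Z$. The measure bounds hold for lattice sums when $\sigma\ge1/M$, because the frequencies are Lipschitz.

**(R1)** *For a triple, $|\Omega|\ge|\omega_1\omega_2\omega_3|/8$.*

Indeed $|\Omega|=8\prod|\sin(\theta_j/2)|$ if $K=0$, and $|\Omega|=8\prod|\cos(\theta_j/2)|$ if $K=\pi$.

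**(R2)** *For a triple with $\theta_1$ fixed, $\omega_1^2\,{\rm meas}\{|\Omega|\le\sigma\}\lesssim\sigma$.*

We can write $\Omega=4A(B-\cos u)$, where $u$ is a translate of $\theta_2$, $A^2+B^2=1$ and $|\omega_1|=4|AB|$. The measure is $O(\sigma/A^2)$.

**(R3)** *For three momenta with any fixed sum and any real $e$, ${\rm meas}\{|\omega_1+\omega_2+\omega_3-e|\le\sigma\}\prec\sigma^{2/3}$.*

Cover the region $\omega_{\max}\sim q$ by $O(1)$ squares whose side is a small multiple of $q$. If two of the $\omega_j'$ differ by $\gtrsim q^2$ on a square, it contributes $O(\sigma/q)$. Otherwise the $\omega_j^2$ are nearly equal, since $\omega'^2=4-\omega^2$. Then the Hessian determinant $\omega_1\omega_2+\omega_1\omega_3+\omega_2\omega_3$ has size $q^2$. After rescaling by $q$, the Morse lemma gives $O(q^{-1}\sigma\log(2+1/\sigma))$. Sum over dyadic $q\ge\sigma^{1/3}$. The remaining region has area $O(\sigma^{2/3})$.

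**(R4)** *For two momenta with fixed sum $K$, ${\rm meas}\{|\omega_1+\omega_2-e|\le\sigma\}\lesssim(\sigma/|\sin K|)^{1/2}$.*

This follows from $\omega_1+\omega_2=4\sin(K/2)\cos(\theta_1-K/2)$.

**(R5)** *The set of triples with $|\omega_1\omega_2\omega_3|\lesssim\sigma$ has measure $O(\sigma^{2/3})$, and the integral of $\omega_{\max}^2$ over it is $O(\sigma)$.*

The two largest $|\omega_j|$ are comparable. So the part with $\omega_{\max}\sim q$ has measure $O(\min(q^2,\sigma/q))$. Sum over dyadic $q$.

**(R6)** *Let $f$ be a sine polynomial. Then $|\sum f(\theta_j)|\lesssim|\Omega|$ for pairs and triples with $K\in\pi\mathbb Z$, and for quartets with $K=0$. For umklapp quartets it is $\lesssim|\Omega|+\omega_{\min}$.*

Pairs are immediate. For $K=0$, the sum $\sum\sin l\theta_j$ equals $\pm4\prod_j\sin(l\theta_j/2)$ for triples and $\pm4\prod_{j>1}\sin(l(\theta_1+\theta_j)/2)$ for quartets. Now use $|\sin lu|\le l|\sin u|$. Triples with $K=\pi$ reduce to $K=0$ on shifting each leg by $\pi$. In an umklapp quartet, move the leg with $|\omega|=\omega_{\min}$ to $\pi\mathbb Z$ and compensate on another leg.

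**(R7)** *If $c$ is small and $|\Omega|,|K-\pi|\le2c$, two of the four velocities $\omega_j'$ differ by a fixed positive amount.*

If all velocities are equal, then $\theta_j=\pm\theta$, and $\Omega=0$ forces $K=0$ modulo $2\pi$. The claim follows by compactness.

**(R8)** *On $\mathcal O$, $|\sin(\theta_i+\theta_j)|\gtrsim k$ for $i\ne j$.*

Otherwise one pair has sum within $O(ck)$ of $0$, and the other within $O(ck)$ of $\pi$. The frequencies of the first pair nearly cancel, and those of the second are nearly equal. Then $|\Omega|\ge2\omega_{\min}-O(ck)$, which is impossible for small $c$.

**(R9)** *Let $\sigma,|K-\pi|\le\min(2c,Ck)$, with $K$ fixed. The quartets with $|\Omega|\le\sigma$ and $\omega_{\min}\lesssim k$ have measure $O(\sigma k^{2/3})$. In particular ${\rm vol}\,\mathcal O\lesssim k^{8/3}$.*

Let $|\omega_4|\lesssim k$. By (R7), after relabelling, $|\omega_3'-\omega_4'|\gtrsim1$. For fixed $\theta_1,\theta_2$, the admissible $\theta_4$ therefore have measure $O(\sigma)$. Moving $\theta_4$ to $\pi\mathbb Z$ and using (R1) gives $|\omega_1\omega_2\sin(\theta_1+\theta_2)|\lesssim k$. Now apply (R5).

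### A.3 Proof of Lemma 5

Lattice sums are converted to integrals by Poisson summation. Distances are taken on the ring. Since $T_*\ll M$, the aliased terms are non-stationary and obey the same bounds.

(a) Suppose $A$ is smooth on a scale $q\ge k/8$ and is supported in a set of measure $v_0$ on which $|\omega|\gtrsim q$. The product of the map with its adjoint has kernel
$$\int e^{-i\theta(n-n')}e^{\Theta(n)+\bar\Theta(n')}A(\theta,n)\bar A(\theta,n')\,d\theta .$$
By (17), each $\theta$-derivative of the amplitude costs at most $q^{-1}(1+q|n-n'|)^{1/2}$. Repeated integration by parts bounds the kernel by $v_0(1+q|n-n'|)^{-2}$. Schur's test gives the norm $(v_0/q)^{1/2}$. For the first claim, decompose dyadically in $|\omega|\sim q$, so that $v_0\sim q$. For the second, take $q\sim k$ and $v_0=1$.

(b) The scalar product of the terms $z$ and $z'$ has phase $K(x-x')+\tilde\Omega(t-t')$. By (R7), and since $g^2k^{-3}\ll1$, its gradient has size $\gtrsim|z-z'|$. Its derivatives of order $j$ are $O(k^{1-j}|z-z'|)$.

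By (17), each derivative of the remaining amplitude costs at most $k^{-1}(1+k|z-z'|)^{1/2}$. Integration by parts and (R9) bound the scalar product by
$$k^2\,k^{8/3}\,(1+k|z-z'|)^{-3}.$$
Summing over $x'$ gives a factor $1/k$. Summing over $x'$ and integrating over $t'$ gives $1/k^2$.

(c) The function $e^{i\zeta\cdot d}$ is an eigenfunction of $1-k^2\Delta_\zeta$ and of $1-k^{-2}\Delta_d$, where $\Delta_d$ is the discrete Laplacian. The eigenvalues are comparable to $1+k^2|d|^2$ and $1+|\zeta|^2/k^2$. Repeated integration and summation by parts produce arbitrarily high inverse powers of both. The resulting majorant has total mass $O(1)$.

(d) The phase $\Theta$ is a trigonometric polynomial in $n$ with frequencies at most $\kappa$. Let $\sigma=(\log\beta)/10\kappa$. By Bernstein's inequality and (17), on the strip $|\operatorname{Im}n|\le\sigma$,
$$|\operatorname{Re}\Theta|\prec\beta^{1/10}gk^{-3/2}\ll1 .$$
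Shifting the contour shows that the Fourier coefficients of $e^\Theta$ beyond $c^2k$ are $O(e^{-\sigma c^2k})=O(\beta^{-c^2/10c_0})$. This is negligible for small $c_0$. ∎
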